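\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}^{3}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\cb}{\tfrac{1}{|\cdot|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Locality of the TFW equations with vacuum]{Locality of the Thomas--Fermi--von Weizs\"acker Equations in the Presence of Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

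\begin{abstract}
We prove a pointwise stability estimate for the Thomas--Fermi--von Weizs\"acker (TFW) equations which does not require the nuclei to fill space. The response to a change of the nuclear charge, which may be a measure, is bounded by the Green function of $-\Delta+\varepsilon\chi_S$, where $S$ is a neighbourhood of the nuclei. For bulk matter this strengthens the exponential estimate of Nazar and Ortner. Along a surface it gives the decay $|x-y|^{-3}$, and we show that this rate is attained.

We deduce that the solution is unique exactly when $S$ is recurrent for Brownian motion. We also obtain rates for the thermodynamic limit, decay estimates for wires, cracks and lattices with random vacancies, and locality of the forces on point nuclei.
\end{abstract}

\maketitle

\section{Introduction}

Interatomic potentials and quantum/classical coupling schemes presuppose that electrons respond locally to a change of the nuclei. For the Thomas--Fermi--von Weizs\"acker (TFW) equations
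\begin{equation}\label{TFW}
-\Delta u+\tfrac53u^{7/3}-\phi u=0,\qquad -\Delta\phi=4\pi(m-u^2),
\end{equation}
this was proved by Nazar and Ortner \cite{NO}. If two bounded nuclear densities $m_1,m_2$ satisfy
\begin{equation}\tag{H2}
\lim_{R\to\infty}\ \inf_{x\in\R}\frac{m(B_R(x))}{R}=\infty,
\end{equation}
then the corresponding solutions obey
\begin{equation}\label{NOest}
|(u_1-u_2)(y)|+|(\phi_1-\phi_2)(y)|\le C\Big(\int_{\R}|(m_1-m_2)(x)|^2e^{-2\gamma|x-y|}\id x\Big)^{1/2}.
\end{equation}
Fischer and Kniely \cite{FK} extended exponential locality to distributions containing uniformly separated point charges. Kumar and Ramabathiran \cite{KR} applied it to planar defects inside a crystal.

All of these locality results need (H2), which says that matter fills space and is used through its consequence $\inf u>0$. It excludes surfaces, films, wires and open cracks, and even a lattice with independent random vacancies. Ground states with vacuum have been studied in special geometries, by Blanc and Le Bris \cite{BLB} for periodic polymers and films and by Blanc \cite{Bl} for a semi-infinite crystal. Locality for surfaces and cracks is left open in \cite[\S4.4]{NO}, as is the response to general measures and to moving point nuclei in \cite[\S3.2]{NO}. We know of no later work that settles these questions.

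The purpose of this article is to answer them by one estimate, valid for bodies of any shape. The precise statement, which also covers finite clusters, is Theorem~\ref{thm:main}.

\begin{theorem*}
Let $m_1,m_2$ be non-negative measures whose mass on unit balls is uniformly bounded. Suppose that $m_1$ satisfies the binding condition \textup{(H2*)} of Section~\ref{sec:model}, with radius $r$, and that Brownian motion almost surely hits $S=\{x:\operatorname{dist}(x,\spt m_1)\le r\}$. Let $(u_i,\phi_i)$ solve \eqref{TFW}, with $u_i>0$ locally bounded and $\phi_i$ bounded below. Then, for some $C,\varepsilon>0$,
\begin{equation}\label{goal}
|(u_1-u_2)(y)|+|(\phi_1-\phi_2)(y)|\le C\int_{\R}G(x,y)\id|m_1-m_2|(x),
\end{equation}
where $G$ is the Green function of $-\Delta+\varepsilon\chi_S$.
\end{theorem*}

Condition (H2*) only asks that the nuclei which are present be strong enough to hold electrons. It follows from (H2). With the physical values of the constants it holds for \emph{every} arrangement of point nuclei. Both hypotheses on $m_1$ hold for every infinite connected body.

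Under (H2) one may take $S=\R$. Then $G$ is a Yukawa kernel, and \eqref{goal} implies \eqref{NOest}. For a body containing a slab around the plane $x_3=0$, such as a film or a half-space, we obtain
\[
G(x,y)\le C\,\frac{(1+|x_3|)(1+|y_3|)}{|x-y|^3}.
\]
Theorem~\ref{thm:sharp} exhibits a local defect in a film whose response is of exactly this size, so \eqref{NOest} is false without (H2). Wires, cracks and random vacancies are treated in Proposition~\ref{prop:geom}. Theorem~\ref{thm:unique} shows that the hitting condition cannot be weakened, since it is equivalent to uniqueness for \eqref{TFW}.

Section~\ref{sec:model} fixes the setting and Section~\ref{sec:main} states the main estimates. Their consequences are collected in Section~\ref{sec:appl} and the remaining questions in Section~\ref{sec:concl}. The proofs are given in Section~\ref{sec:proofs}.

\begin{remark}
We close with a comment on the method. The system \eqref{TFW} lacks the comparison principle of Thomas--Fermi theory (for which see \cite{Br}). The proof of \eqref{NOest} uses instead a weighted energy identity that goes back to Catto, Le Bris and Lions \cite{CLL}; see also \cite{Bl}. We use the same identity, and a priori bounds in the manner of \cite{BL,So,CLL}. Two steps are new. The first is a lower bound on the work function that is uniform in the shape of the body (Proposition~\ref{prop:gap}). It takes the place of $\inf u>0$. The second is the observation that a weighted $L^2$ norm of the response, \emph{as a function of the centre of the weight}, is a subsolution of a scalar equation (Lemma~\ref{lem:key}). This is a Hilbert space variant of Kato's inequality \cite{Ka}, and it restores the maximum principle.
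\end{remark}

\section{The TFW Model}\label{sec:model}

We write $\|f\|_{L^p_\unif}=\sup_x\|f\|_{L^p(B_1(x))}$, and define $H^k_\unif$ in the same way. In the units of \cite{NO}, the energy of a finite cluster with a smeared nuclear charge $m$ is
\[
E(v,m)=\int|\nabla v|^2+\int|v|^{10/3}+\frac12\iint\frac{(m-v^2)(x)\,(m-v^2)(z)}{|x-z|}\id x\id z .
\]

Let $\M(M)$ be the set of non-negative Radon measures on $\R$ with
\begin{equation}\tag{H1}
\sup_{x\in\R}m(B_1(x))\le M.
\end{equation}
For $r\ge2$, let $\M(M,r)$ consist of the non-zero $m\in\M(M)$ with the following property: for every $p\in\spt m$ there is $g\in C_c^\infty(B_r(p))$ with $\int g^2=1$ and
\begin{equation}\tag{H2*}
\int|\nabla g|^2-\int_{\R}\int_{B_r(p)}\frac{g(x)^2}{|x-z|}\id m(z)\id x\le-35 .
\end{equation}
The class $\M(M,r)$ grows with $r$. The number $35$ is chosen to exceed the constant in Proposition~\ref{prop:cluster} below. We set
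\[
d(x)=\operatorname{dist}(x,\spt m),\qquad S=\{x\in\R: d(x)\le r\}.
\]

\begin{definition}
We call $m\in\M(M,r)$ \emph{recurrent} if $\sup_{\R}f=\sup_Sf$ for every bounded continuous subharmonic function $f$ on $\R$.
\end{definition}

By classical potential theory \cite{PS}, this means that Brownian motion hits $S$ almost surely. It is equivalent to Wiener's condition
\begin{equation}\label{wiener}
\sum_{k\ge1}2^{-k}\operatorname{cap}\big(S\cap\{2^k\le|x|\le2^{k+1}\}\big)=\infty .
\end{equation}

\begin{remark}\label{rem:class}
A non-zero $m\in\M(M)$ belongs to $\M(M,r)$ for some $r$ in each of the following cases.

(i) \emph{Point nuclei of charge at least $12$, in any position.} Indeed, the lowest eigenvalue of $-\Delta-Z/|x|$ is $-Z^2/4$. In atomic units the first two terms of $E$ have coefficients $C_{\rm W}\le\frac12$ and $C_{\rm TF}=\frac3{10}(3\pi^2)^{2/3}$. Scaling them to $1$ gives the proton the charge $(C_{\rm TF}/C_{\rm W})^{3/2}>13$. Thus all physical nuclei qualify.

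(ii) \emph{Measures with $\inf_{p\in\spt m}\int_{B_r(p)}(1+|z-p|)^{-1}\id m(z)\to\infty$ as $r\to\infty$.} One takes for $g$ a translate of a fixed function in $C_c^\infty(B_1)$. This includes (H2), in which case $S=\R$ for large $r$.

(iii) \emph{Infinite connected bodies.} Let $m$ consist of infinitely many nuclei with bounded diameters and with charges bounded below, any two being joined by a chain of nuclei with bounded steps. Then every spherical shell of a suitable fixed width around a point of $\spt m$ contains a nucleus, so (ii) applies. Choose a unit ball in $S$ near one nucleus in each shell between radii $R$ and $2R$. Lebesgue measure on these balls has mass at least $cR$ and potential at most $C\log R$. Hence the $k$th term of \eqref{wiener} is at least $c/k$ for large $k$, and $m$ is also recurrent.
\end{remark}

\begin{definition}
A \emph{$\Lambda$-state} for $m$ is a distributional solution $(u,\phi)\in L^\infty_\loc\times L^1_\loc$ of \eqref{TFW} with $u\ge0$, $u\not\equiv0$ and $\phi\ge-\Lambda$. A \emph{state} is a $\Lambda$-state for some $\Lambda$.

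If $\spt m$ is compact, a \emph{cluster state} is a solution with $0\le u\in H^1(\R)$, $u\not\equiv0$ and $\phi=(m-u^2)*\cb-\theta$ for a constant $\theta\ge0$. It is \emph{neutral} if $\int u^2=m(\R)$.
\end{definition}

Neutral cluster states are the solutions obtained by minimising the energy at neutral charge \cite{BBL,Li}. The solutions in $L^\infty\times L^1_\unif$ considered under (H2) in \cite{CLL,NO} are states, because $\Delta\phi\le4\pi\|u\|_\infty^2$ and the mean value inequality bound $\phi$ from below. The next result is essentially due to Benguria and Lieb \cite{BL}; see also \cite{So}. We include a proof because we use the value of the constant.

\begin{proposition}\label{prop:cluster}
A cluster state is a $\max\{\theta,34\}$-state. If it is neutral, then $\theta\le34$.
\end{proposition}

\begin{definition}
A \emph{ground state} for $m\in\M(M,r)$ is a $34$-state if $m$ is recurrent, and a neutral cluster state if $\spt m$ is compact.
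\end{definition}

We shall see in Theorem~\ref{thm:unique} that a recurrent $m$ has exactly one state, and that it is a ground state.

\section{Main Results}\label{sec:main}

\subsection{Uniform estimates}

The first bounds need only (H1).

\begin{proposition}\label{prop:reg}
Let $m\in\M(M)$ and let $(u,\phi)$ be a $\Lambda$-state. Then $u>0$ and
\[
\|u\|_{L^\infty}+\|u\|_{H^2_\unif}+\|\phi\|_{L^2_\unif}\le C(M,\Lambda).
\]
Moreover, there is a universal constant $C_0$ such that
\begin{equation}\label{vac}
u\le C_0d^{-2}\quad\text{and}\quad\phi\le C_0d^{-2}\qquad\text{on }\{d\ge1\}.
\end{equation}
\end{proposition}

The binding condition keeps electrons near each nucleus.

\begin{proposition}\label{prop:low}
Let $m\in\M(M,r)$ and let $(u,\phi)$ be a $34$-state. For every $D>0$ there is $c=c(M,r,D)>0$ such that $u\ge c$ on $\{d\le D\}$.
\end{proposition}

No such bound holds far from the nuclei. There, coercivity comes from the sign of the potential.

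\begin{proposition}\label{prop:gap}
There are $D,W,\nu,c,C>0$, depending only on $M$ and $r$, such that every ground state of every $m\in\M(M,r)$ satisfies
\begin{equation}\label{work}
\phi\le-W\quad\text{on }\{d\ge D\},\qquad u\le Ce^{-cd}\quad\text{on }\R,
\end{equation}
and, with $L=-\Delta+\frac53u^{4/3}-\phi$,
\begin{equation}\label{gap}
\langle f,Lf\rangle+\int u^{4/3}f^2\ge\nu\|f\|_{H^1}^2\qquad\text{for all }f\in H^1(\R).
\end{equation}
\end{proposition}

\begin{remark}
For a neutral cluster, \eqref{work} gives $\theta\ge W$. Thus the ionisation potential is bounded below, uniformly in the number and positions of the nuclei. Positivity of $\theta$ for a fixed molecule is classical \cite{BBL,Li}. The bounds on the chemical potential in \cite{BL}, and on the ionisation energy with exchange in \cite{Wu}, are in the opposite direction.
\end{remark}

\subsection{Pointwise stability and locality}

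Given $S$ and $\varepsilon>0$, put $V=\varepsilon\chi_S$ and let $G$ be the Green function of $-\Delta+V$ on $\R$. It is symmetric and satisfies
\begin{equation}\label{Gtriv}
\frac{e^{-\sqrt\varepsilon|x-y|}}{4\pi|x-y|}\le G(x,y)\le\frac1{4\pi|x-y|}.
\end{equation}
We also define $P(y,R)=h_{y,R}(y)\in(0,1]$, where
\[
(-\Delta+V)h_{y,R}=0\ \text{ in }B_R(y),\qquad h_{y,R}=1\ \text{ on }\partial B_R(y).
\]
This is the probability that a Brownian particle, started at $y$ and absorbed at rate $\varepsilon$ in $S$, leaves $B_R(y)$.

\begin{theorem}\label{thm:main}
For all $M,r,\Lambda$ there are $\varepsilon,C>0$ with the following property. Let $(u_1,\phi_1)$ be a ground state for $m_1\in\M(M,r)$, and let $(u_2,\phi_2)$ be a $\Lambda$-state for $m_2\in\M(M)$. Define $S$, $G$ and $P$ from $m_1$. Then for all $y\in\R$ and $R\ge1$,
\begin{equation}\label{mainloc}
|(u_1-u_2)(y)|+|(\phi_1-\phi_2)(y)|\le C\int_{B_{2R}(y)}G(x,y)\id|m_1-m_2|(x)+CP(y,R).
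\end{equation}
If $m_1$ is recurrent, then $P(y,R)\to0$ as $R\to\infty$, and hence
\begin{equation}\label{main}
|(u_1-u_2)(y)|+|(\phi_1-\phi_2)(y)|\le C\int_{\R}G(x,y)\id|m_1-m_2|(x).
\end{equation}
\end{theorem}

Locally, $\phi_1-\phi_2$ is a continuous function plus the Newtonian potential of $m_1-m_2$. This defines its value wherever the right-hand side is finite.

\begin{remark}
If $m_1$ satisfies (H1) and (H2), then Remark~\ref{rem:class}(ii) turns \eqref{main} into
\[
|(u_1-u_2)(y)|+|(\phi_1-\phi_2)(y)|\le C\int_{\R}\frac{e^{-\sqrt\varepsilon|x-y|}}{|x-y|}\id|m_1-m_2|(x).
\]
The Cauchy--Schwarz inequality gives \eqref{NOest} with $\gamma=\sqrt\varepsilon/2$. Even in this case Theorem~\ref{thm:main} goes beyond \cite{NO,FK}: it admits arbitrary measures, with no separation of point charges, and it is linear in the total variation.
\end{remark}

\section{Applications}\label{sec:appl}

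In this section $\varepsilon$ is the constant of Theorem~\ref{thm:main} for $\Lambda=34$.

\subsection{Uniqueness and the thermodynamic limit}

Uniqueness under (H1) and (H2) is \cite[Theorem 6.10]{CLL}. Within $\M(M,r)$ we can identify the exact condition.

\begin{theorem}\label{thm:unique}
Every $m\in\M(M,r)$ has a $34$-state. If $m$ is recurrent, it has no other state. If $m$ is not recurrent, it has uncountably many $34$-states.
\end{theorem}

Proposition~\ref{prop:cluster} and \eqref{mainloc} immediately give a rate for the approximation by finite clusters.

\begin{corollary}\label{cor:tdl}
Let $m\in\M(M,r)$ be recurrent, with ground state $(u,\phi)$. Let $(u',\phi')$ be a neutral cluster state for a measure in $\M(M)$ that agrees with $m$ on $B_{2R}(y)$, $R\ge1$. Then
\[
|(u-u')(y)|+|(\phi-\phi')(y)|\le C(M,r)\,P(y,R).
\]
\end{corollary}

\subsection{Surfaces, wires, cracks and vacancies}

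It remains to estimate $G$ and $P$, which is a linear scalar problem.

\begin{proposition}\label{prop:geom}
Let $m\in\M(M,r)$. In each of the following cases $m$ is recurrent, in case \textup{(4)} almost surely.
\begin{enumerate}
\item \textup{(Surfaces and films)} If $S\supset\{|x_3|\le1\}$, then
\[
P(y,R)\le C\,\frac{1+|y_3|}{1+R},\qquad G(x,y)\le C\,\frac{(1+|x_3|)(1+|y_3|)}{|x-y|\,(1+|x-y|)^2}.
\]
\item \textup{(Wires)} If $S\supset\{|x'|\le1\}$, where $x'=(x_1,x_2)$, then
\[
P(y,R)\le C\,\frac{\log(2+|y'|)}{\log(2+R)},\qquad G(x,y)\le C\,\frac{\log(2+|x'|)\log(2+|y'|)}{|x-y|\,\log^2(2+|x-y|)}.
\]
\item \textup{(Cracks)} Let $\R\setminus S\subset\mathcal C\setminus B_1(0)$ for a closed cone $\mathcal C$ with vertex $0$. Suppose that some smooth positive function $b$ on $\R\setminus\{0\}$, homogeneous of degree $\beta>0$, satisfies $\Delta b\le0$ on $\mathcal C\setminus\{0\}$. Then
\[
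P(y,R)\le C\,\frac{(1+|y|)^\beta}{R^\beta},\qquad G(x,y)\le C\,\frac{(1+|x|)^\beta}{|x-y|^{1+\beta}}.
\]
\item \textup{(Random vacancies)} Let each site of $\mathbb Z^3$ carry a point nucleus of charge $Z\ge12$ with a fixed positive probability, independently. Then for some $c>0$,
\[
\mathbb E\,P(y,R)\le Ce^{-cR},\qquad\mathbb E\,G(x,y)\le C\,\frac{e^{-c|x-y|}}{|x-y|}.
\]
\end{enumerate}
\end{proposition}

For a wedge of opening angle $\alpha\in(0,2\pi)$, every $\beta<\pi/\alpha$ is admissible in (3). One builds $b$ from the first Dirichlet eigenfunction of a small neighbourhood of $\mathcal C\cap\mathbb S^2$. In (4), condition (H2) fails almost surely as soon as vacancies occur, yet screening is still exponential on average.

\subsection{Optimality at a surface}

A defect at a surface can carry a dipole moment that is not screened.

\begin{theorem}\label{thm:sharp}
There are bounded densities $m_1,m_2$ as in Proposition~\ref{prop:geom}\textup{(1)}, differing on a bounded set, and constants $c,C,t_0>0$, such that the ground states satisfy
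\[
c\,\frac{y_3}{|y|^3}\le|(\phi_1-\phi_2)(y)|\le C\,\frac{y_3}{|y|^3}\qquad\text{whenever }y_3\ge t_0 .
\]
\end{theorem}

Thus both the rate $|y|^{-3}$ parallel to the surface and the rate $|y|^{-2}$ normal to it are attained.

\subsection{Locality of forces}

The total variation does not detect that a point nucleus has moved only slightly. The proof of Theorem~\ref{thm:main} does.

\begin{theorem}\label{thm:force}
Let $m_1,m_2\in\M(M,r)$ be recurrent, with $m_2-m_1=Z(\delta_{p+h}-\delta_p)$, $Z>0$ and $0<|h|\le1$. Then their ground states satisfy, for $|y-p|\ge3$,
\[
|(u_1-u_2)(y)|+|(\phi_1-\phi_2)(y)|+|\nabla(\phi_1-\phi_2)(y)|\le C(M,r)\,Z|h|\,G(p,y).
\]
\end{theorem}

The electrostatic force on a point nucleus of charge $Z'$ at $y$ changes by $Z'\nabla(\phi_1-\phi_2)(y)$. Its dependence on distant nuclei therefore decays exponentially in the bulk, and at least like $|p-y|^{-3}$ along a surface.

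\section{Conclusion and Outlook}\label{sec:concl}

Theorem~\ref{thm:main} reduces locality for the TFW system to potential theory for the region occupied by the nuclei. Screening takes place in that region, while the vacuum transmits a disturbance as a harmonic function would.

Several questions remain. We have kept (H1), so a Poisson process of nuclei is not covered. We do not know how far (H2*) can be relaxed for isolated nuclei of very small charge. The constant $\varepsilon$ is not optimised, and matching lower bounds are proved only for a film. For finite clusters the last term of \eqref{mainloc} does not vanish as $R\to\infty$, and we have not attempted a linear estimate in that case.

\section{Proofs}\label{sec:proofs}

We use four standard facts.

\begin{itemize}
\item[(F1)] \emph{Local boundedness and Harnack's inequality} \cite{Tr}. Let $a,g\in L^2_\loc$, and let $f\in H^1_\loc$ solve $(-\Delta+a)f=g$ or be a non-negative subsolution. Then $\sup_{B_{1/2}(y)}|f|\le C(\|f\|_{L^2(B_1(y))}+\|g\|_{L^2(B_1(y))})$. If $f\ge0$ is a solution with $g=0$, then $\sup_{B_R(y)}f\le C\inf_{B_R(y)}f$. The constants depend only on the radius and on the $L^2$ norm of $a$ on the doubled ball.

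\item[(F2)] \emph{Positivity.} If $a\in L^2_\loc$ and $0<u\in H^2_\loc$ solves $(-\Delta+a)u=0$, then $\int(|\nabla f|^2+af^2)=\int u^2|\nabla(f/u)|^2\ge0$ for $f\in C_c^\infty$. If $a\in L^2_\unif$, the inequality extends to $f\in H^1(\R)$.

\item[(F3)] \emph{The Keller--Osserman bound} (see \cite{Br}). If $\beta>1$, $c>0$, $K\ge0$ and $f\in C^2$ satisfies $-\Delta f+cf_+^\beta\le K$ in $B_\rho(x)$, then $f(x)\le C(\beta,c)(\rho^{-2/(\beta-1)}+K^{1/\beta})$.

\item[(F4)] \emph{Kato's inequality} \cite{Ka,Br}. If $f,g\in L^1_\loc$ and $\Delta f\ge g$, then $\Delta f_+\ge g\chi_{\{f>0\}}$.
\end{itemize}

For a state, $\Delta\phi$ is a locally finite measure. Hence $\phi\in L^2_\loc$ and $u\in H^2_\loc$. So $u$ is continuous, $u>0$ by (F1), and $L=-\Delta+\frac53u^{4/3}-\phi\ge0$ by (F2). Both $u$ and $\phi$ are smooth outside $\spt m$.

We fix a radial $g_0\in C_c^\infty(B_1)$ with $g_0(0)\neq0$ and $\int g_0^2=1$, and put $\eta_R=R^{-3}g_0^2(\cdot/R)$ and $c_0=\int|\nabla g_0|^2$.

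\subsection{Proofs of the Uniform Estimates}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Hardy's inequality gives $\phi u\in L^2$, so $u\in H^2(\R)$. Thus $u$ is continuous, positive by (F1), and tends to $0$ at infinity, where $\phi\to-\theta$. Put $f=u^{4/3}-\phi$. Since $\Delta u^{4/3}\ge\frac43u^{1/3}\Delta u$ and $m\ge0$,
\[
\Delta f\ge\tfrac43u^{4/3}\big(f+\tfrac23u^{4/3}-3\pi u^{2/3}\big)\ge\tfrac43u^{4/3}(f-34).
\]
Here we used $\frac23t^2-3\pi t\ge-\frac{27}8\pi^2>-34$. By (F4), $(f-\max\{\theta,34\})_+$ is subharmonic. It tends to $0$ at infinity, so it vanishes. This proves the first claim.

In the neutral case, Newton's theorem gives, for large $t$,
\begin{equation}\label{newton}
\frac1{4\pi t^2}\int_{\partial B_t(0)}(\phi+\theta)=\int_{|z|>t}u(z)^2\Big(\frac1t-\frac1{|z|}\Big)\id z .
\end{equation}
The right-hand side is positive and is $o(1/t)$. Suppose that $\theta>34$. Then $\theta-f$ is non-negative, and strictly superharmonic near infinity. Hence $\phi+\theta\ge\theta-f\ge c/|x|$ there, with $c>0$. This contradicts \eqref{newton}.
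\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
We begin as in \cite{So,CLL}. Testing $L\ge0$ with translates of $R^{-3/2}g_0(\cdot/R)$ and applying Jensen's inequality gives
\begin{equation}\label{jensen}
\eta_R*\phi\le c_0R^{-2}+\tfrac53(\eta_R*u^2)^{2/3}.
\end{equation}
Thus $f_R=\eta_R*\phi-c_0R^{-2}$ satisfies
\begin{equation}\label{fR}
-\Delta f_R+4\pi\big(\tfrac35\big)^{3/2}(f_R)_+^{3/2}\le4\pi\,\eta_R*m .
\end{equation}
For $R=1$, (F3) yields $\eta_1*\phi\le C(M)$. As $\phi\ge-\Lambda$, this bounds $\phi$ in $L^1_\unif$. The identity $4\pi\eta_1*u^2=4\pi\eta_1*m+(\Delta\eta_1)*\phi$ then bounds $u$ in $L^2_\unif$.

On any ball of radius $2$, $\phi$ is therefore the Newtonian potential of a measure of bounded mass, plus a harmonic function bounded in $L^1$. So $\phi$ is bounded in $L^2_\unif$. Now (F1), applied to $-\Delta u-\phi u\le0$, bounds $u$ in $L^\infty$, and the equation bounds it in $H^2_\unif$.

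We prove \eqref{vac} in three steps, with universal constants. In each step $\rho=d(x)/2$.

Let $d(x)\ge\frac14$. The right-hand side of \eqref{fR} with $R=\rho$ vanishes in $B_\rho(x)$, and $\phi$ is subharmonic there. So (F3) gives
\[
\phi(x)\le(\eta_\rho*\phi)(x)\le c_0\rho^{-2}+C\rho^{-4}\le Cd(x)^{-2}.
\]

Let $d(x)\ge\frac12$. In $B_\rho(x)$ we have $\phi\le K:=Cd(x)^{-2}$, and therefore
\[
\Delta(u+\phi)\ge4\pi u^2-Ku\ge u^2-K^2\ge(u+\phi-K)_+^2-K^2 .
\]
By (F3), $(u+\phi)(x)\le Cd(x)^{-2}$.

Let $d(x)\ge1$. In $B_\rho(x)$ we have $u+\phi\le K':=Cd(x)^{-2}$, so $\Delta u\ge-\phi u\ge u^2-K'u\ge\frac12u^2-\frac12K'^2$. By (F3), $u(x)\le Cd(x)^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $p\in\spt m$ and $U=(m\chi_{B_r(p)})*\cb$. Choose $R=R(M,r)>r$ such that $U\le\frac12$ on $\partial B_R(p)$, and put $\delta=\sup_{B_R(p)}u$. The function
\[
\phi-U+\tfrac{2\pi}3\delta^2(R^2-|x-p|^2)
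\]
is superharmonic in $B_R(p)$. By the minimum principle it is at least $-34-\frac12$. With $g$ from (H2*), it follows that
\begin{equation}\label{bind}
0\le\langle g,Lg\rangle\le-\tfrac12+\tfrac53\delta^{4/3}+\tfrac{2\pi}3R^2\delta^2 .
\end{equation}
Hence $\delta\ge c(M,r)>0$. Harnack's inequality, whose constant is uniform by Proposition~\ref{prop:reg}, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We use the following maximum principle.

\smallskip
\noindent(MP) \emph{Let $D\ge r$. Let $f$ be bounded and continuous on $\{d\ge D\}$, non-positive on $\{d=D\}$, and subharmonic where it is positive. In the cluster case assume also $\limsup_{|x|\to\infty}f\le0$. Then $f\le0$.}
\smallskip

Indeed, $f_+$ extended by zero is bounded, continuous and subharmonic on $\R$, and vanishes on $S$. It is zero by recurrence in the one case, and by its decay in the other.

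\emph{Step 1: a scalar inequality.} Put $D_0=\max\{r,\sqrt{C_0}\}$, so that $u\le1$ and $\phi\le1$ on $\{d\ge D_0\}$. For $\lambda\ge0$ let $q_\lambda=\lambda u-\phi$. On that set,
\begin{equation}\label{q}
\Delta q_\lambda=\lambda uq_\lambda-\big(\lambda^2+4\pi-\tfrac53\lambda u^{1/3}\big)u^2\le\lambda uq_\lambda-\tfrac12\lambda^2u^2\le\tfrac12(q_\lambda)_+^2 .
\end{equation}
The right-hand side does not involve $\lambda$ explicitly.

\emph{Step 2: a barrier.} For $K>0$, $p\in\spt m$ and $t=|x-p|>0$, let
\[
b(x)=\frac1{t^2+Kt^{3/2}}=\frac1{t\,j(t)},\qquad j(t)=t+K\sqrt t .
\]
Since $j''\le0$ and $j'\ge j/(2t)$,
\begin{equation}\label{b}
\Delta b=\frac1t\Big(\frac1j\Big)''\ge2\Big(\frac{j'}j\Big)^2b\ge\frac b{2t^2}\ge\frac12b^2 .
\end{equation}

\emph{Step 3: lowering $\lambda$.} Call $(\lambda,D,K)$ admissible if $D\ge D_0$ and $q_\lambda\ge1/K$ on $\{d=D\}$. By Proposition~\ref{prop:low}, $(\lambda_0,D_0,1)$ is admissible for some $\lambda_0=\lambda_0(M,r)$.

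Let $(\lambda,D,K)$ be admissible. Then $b-q_\lambda\le0$ on $\{d=D\}$. By \eqref{q} and \eqref{b}, this function is subharmonic where it is positive. In the cluster case it tends to $-\theta\le0$ at infinity. So (MP) gives $q_\lambda\ge b$ on $\{d\ge D\}$, for every $p\in\spt m$. Taking $p$ nearest to $x$, we find
\[
q_\lambda\ge\tfrac12d^{-2}\qquad\text{on }\{d\ge D'\},\quad D'=\max\{D,K^2\}.
\]
Put $\lambda'=(\lambda-\frac1{4C_0})_+$. By \eqref{vac}, $q_{\lambda'}\ge\frac14d^{-2}$ on the same set. Thus $(\lambda',D',4D'^2)$ is admissible.

After $\lceil4C_0\lambda_0\rceil$ such steps we reach $\lambda=0$. This gives $D$ and $W>0$, depending only on $M$ and $r$, with $\phi\le-W$ on $\{d=D\}$.

\emph{Step 4: proof of \eqref{work}.} In the cluster case we have $\theta\ge W$. Otherwise (MP) would give $\phi+\theta\le0$ on $\{d\ge D\}$, whereas \eqref{newton} is positive. In both cases (MP) now applies to $\phi+W$ and gives the first part of \eqref{work}.

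If $t=d(x)-D>0$, then $\Delta u\ge Wu$ in $B_t(x)$. Comparison with the radial solution gives $u(x)\le\sqrt Wt/\sinh(\sqrt Wt)$. As $u$ is bounded, the second part follows.

\emph{Step 5: proof of \eqref{gap}.} On a unit cube $Q$, the $L^2_\unif$ bound on $\phi$ gives $\int_Q|\phi|f^2\le\frac12\int_Q|\nabla f|^2+C\int_Qf^2$. We sum this over the lattice cubes that meet $\{d<D\}$. On these cubes $u\ge c$ by Proposition~\ref{prop:low}, and elsewhere $\phi\le-W$. Hence, for some $C_1\ge1$,
\[
\langle f,Lf\rangle+C_1\int u^{4/3}f^2\ge\frac12\int|\nabla f|^2+W\int f^2 .
\]
Dividing by $C_1$ and using $L\ge0$ gives \eqref{gap}.
\end{proof}

\subsection{Proof of the Pointwise Stability Estimate}

We work under the hypotheses of Theorem~\ref{thm:main}. Constants depend only on $M,r,\Lambda$. Write
\[
w=u_1-u_2,\qquad s=u_1+u_2,\qquad\psi=\phi_1-\phi_2,\qquad\mu=m_1-m_2 .
\]

We first remove the singular part of $\psi$. Let $\Gamma(x)=\zeta(x)/|x|$, where $\zeta\in C_c^\infty(B_1)$, $0\le\zeta\le1$ and $\zeta=1$ near $0$. Then $-\Delta\Gamma=4\pi\delta_0-k$ with $k\in C_c^\infty(B_1)$. Put
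\[
\sigma=\Gamma*\mu,\qquad v=\psi-\sigma .
\]
Subtracting the two systems \eqref{TFW} gives
\begin{equation}\label{diff}
Aw=\tfrac12s(v+\sigma),\qquad\Delta v=4\pi sw-k*\mu,
\end{equation}
where
\[
A=-\Delta+a,\qquad a=\frac53\,\frac{u_1^{7/3}-u_2^{7/3}}{u_1-u_2}-\frac{\phi_1+\phi_2}2 .
\]
The quotient is read as $\frac73u_1^{4/3}$ where $u_1=u_2$. By Proposition~\ref{prop:reg} and interior regularity, $s$ is bounded in $L^\infty$, $a$ in $L^2_\unif$, and $v,w$ in $H^2_\unif$.

The quotient is at least $u_1^{4/3}+u_2^{4/3}$. Hence, as in \cite{CLL,NO}, $A\ge\frac12L_1+\frac12L_2+\frac56u_1^{4/3}$, where $L_i$ is the operator $L$ of $(u_i,\phi_i)$. From $L_2\ge0$ and \eqref{gap} for $L_1$ we obtain
\begin{equation}\label{Agap}
\langle f,Af\rangle\ge\tfrac\nu2\|f\|_{H^1}^2\qquad\text{for all }f\in H^1(\R).
\end{equation}

Let $\gamma=\min\{1,\sqrt\nu/2\}$ and
\[
\xi(x)=\exp\big(-\sqrt{1+\gamma^2|x|^2}\big),\qquad\xi_y=\xi(\cdot-y).
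\]
Then $|\nabla\xi|\le\gamma\xi$. In order to prove Theorem~\ref{thm:force} at the same time, let $\tau\in\M(2M)$ be any measure such that
\begin{equation}\label{tau}
\Big|\int f\id\mu\Big|\le\int(|f|+|\nabla f|)\id\tau\qquad\text{for all }f\in C_c^\infty(\R).
\end{equation}
For Theorem~\ref{thm:main} we shall take $\tau=|\mu|$. Define
\[
\Psi(y)=\|\xi_yv\|_{L^2},\qquad F(y)=\int\xi_y\id\tau .
\]
Both functions are continuous and bounded by a constant, and $\Psi^2=\xi^2*v^2$ is smooth.

By \eqref{tau}, $|k*\mu|\le(|k|+|\nabla k|)*\tau$. By mollification, $|\sigma|\le(\Gamma+|\nabla\Gamma|)*\tau$ almost everywhere. These kernels are supported in $B_1$, and $\Gamma+|\nabla\Gamma|\in L^{6/5}$. Minkowski's inequality therefore gives
\begin{equation}\label{source}
\|\xi_y\,(k*\mu)\|_{L^2}+\|\xi_y\,(k*\mu)\|_{L^6}+\|\xi_y\sigma\|_{L^{6/5}}\le CF(y).
\end{equation}

The proof has three steps. We control $w$ by $\Psi$ and $F$, show that $\Psi$ is a subsolution, and compare it with a Green potential.

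\begin{lemma}\label{lem:w}
For every $y\in\R$,
\[
\tfrac\nu4\|\xi_yw\|_{H^1}^2\le\int\xi_y^2\,swv+CF(y)^2\qquad\text{and}\qquad\|\xi_yw\|_{H^1}\le C\big(\Psi(y)+F(y)\big).
\]
\end{lemma}

\begin{lemma}\label{lem:key}
There are $\varepsilon\in(0,\gamma^2/8]$ and $C_2>0$ such that
\[
-\Delta\Psi+\varepsilon\chi_S\Psi\le C_2F\qquad\text{on the open set }\{\Psi>F\}.
\]
\end{lemma}

\begin{lemma}\label{lem:comp}
With this $\varepsilon$, for all $y\in\R$ and $R\ge1$,
\[
\Psi(y)+F(y)\le C\int_{B_{2R}(y)}G(x,y)\id\tau(x)+CP(y,R).
\]
\end{lemma}

To remove the last term we need one further fact, valid for any $\varepsilon>0$.

\begin{lemma}\label{lem:rec}
A measure $m\in\M(M,r)$ is recurrent if and only if $P(y,R)\to0$ as $R\to\infty$ for every $y$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
By \eqref{Agap} and $\gamma^2\le\nu/4$,
\[
\int\xi_y^2\,wAw=\langle\xi_yw,A(\xi_yw)\rangle-\int w^2|\nabla\xi_y|^2\ge\tfrac\nu4\|\xi_yw\|_{H^1}^2 .
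\]
By \eqref{diff}, \eqref{source} and the embedding $H^1\subset L^6$, the left-hand side is at most
\[
\frac12\int\xi_y^2\,swv+CF(y)\|\xi_yw\|_{H^1}.
\]
Young's inequality gives the first claim. The second follows because $\int\xi_y^2swv\le C\Psi(y)\|\xi_yw\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $y$ with $\Psi(y)>F(y)$. In this proof $\Psi$, its derivatives and $F$ are evaluated at $y$. Let $n=\nabla\Psi/\Psi$, which is a fixed vector. Differentiating either factor of $\Psi^2=\xi^2*v^2$, we get
\begin{equation}\label{n}
n\,\Psi^2=\int\xi_y^2\,v\nabla v\qquad\text{and}\qquad|n|\le\gamma .
\end{equation}
We shall estimate
\[
\Psi\Delta\Psi=\tfrac12\Delta(\xi^2*v^2)-|n|^2\Psi^2
\]
in two ways.

\emph{Step 1: the Laplacian on $v^2$.} By \eqref{n},
\[
\int\xi_y^2|\nabla v|^2-|n|^2\Psi^2=\int\xi_y^2|\nabla v-nv|^2 .
\]
Therefore, using \eqref{diff},
\[
\Psi\Delta\Psi=\int\xi_y^2|\nabla v-nv|^2+4\pi\int\xi_y^2\,swv-\int\xi_y^2\,v\,(k*\mu).
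\]
Lemma~\ref{lem:w}, \eqref{source} and $F<\Psi$ now give
\begin{equation}\label{I}
\Psi\Delta\Psi\ge\mathcal E-CF\Psi,\qquad\mathcal E:=\int\xi_y^2|\nabla v-nv|^2+\pi\nu\|\xi_yw\|_{H^1}^2 .
\end{equation}
Since $\mathcal E\ge0$, this proves the lemma when $y\notin S$.

\emph{Step 2: the Laplacian on $\xi^2$.} We have $\Delta(\xi^2)/\xi^2\to4\gamma^2$ at infinity. So there is $\ell=\ell(\gamma)\ge1$ with $\Delta(\xi^2)\ge3\gamma^2\xi^2-C\chi_{B_\ell}$. Together with $|n|\le\gamma$, this yields
\begin{equation}\label{II}
\Psi\Delta\Psi\ge\tfrac12\gamma^2\Psi^2-C\int_{B_\ell(y)}v^2 .
\end{equation}

\emph{Step 3: the local term.} Let $y\in S$. We claim that
\begin{equation}\label{III}
\int_{B_\ell(y)}v^2\le C(\mathcal E+F^2).
\end{equation}
Put $e_n(x)=e^{n\cdot(x-y)}$. This function lies between $e^{-\ell}$ and $e^\ell$ on $B_\ell(y)$, and $\xi_y\ge c$ there. Since $\nabla(v/e_n)=(\nabla v-nv)/e_n$, Poincar\'e's inequality provides $t\in\mathbb R$ with
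\begin{equation}\label{poinc}
\|v-te_n\|_{L^2(B_\ell(y))}\le C\mathcal E^{1/2}.
\end{equation}
Next we test the first equation of \eqref{diff} with $\eta=\eta_1(\cdot-y)$:
\[
\Big|\int\eta sv\Big|=\Big|2\int w(-\Delta\eta+a\eta)-\int\eta s\sigma\Big|\le C(\mathcal E^{1/2}+F).
\]
With \eqref{poinc}, this gives $|t|\int\eta se_n\le C(\mathcal E^{1/2}+F)$. As $y\in S$, Proposition~\ref{prop:low} shows that $s\ge u_1\ge c$ on $B_1(y)$. Thus $|t|\le C(\mathcal E^{1/2}+F)$, and \eqref{III} follows from \eqref{poinc}.

\emph{Step 4: conclusion.} For $y\in S$, \eqref{II} and \eqref{III} give
\[
\Psi\Delta\Psi\ge\tfrac12\gamma^2\Psi^2-C_3\mathcal E-C_3F\Psi ,
\]
where we may assume $C_3\ge3$. Adding $C_3$ times \eqref{I} cancels $\mathcal E$. The lemma follows with $\varepsilon=\gamma^2/(2+2C_3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $Y(x)=e^{-\gamma|x|/2}/(4\pi|x|)$. Inverting $-\Delta+\gamma^2/4$ in the equation for $G(\cdot,y)$ gives
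\[
G(x,y)=Y(x-y)+\int Y(x-z)\big(\tfrac14\gamma^2-V(z)\big)G(z,y)\id z .
\]
Since $V\le\gamma^2/8$ and $\xi\le CY$, we deduce that
\begin{equation}\label{conv}
\int\xi(x-z)\,G(z,y)\id z\le CG(x,y).
\end{equation}

Fix $y$ and $R$. Put
\[
F_0=\xi*(\tau\chi_{B_{2R}(y)}),\qquad U(x)=\int G(x,z)F_0(z)\id z .
\]
As $\tau\in\M(2M)$, we have $F\le F_0+Ce^{-3\gamma R/4}$ on $B_R(y)$. From $|\nabla F_0|\le\gamma F_0$ and \eqref{Gtriv} we get $U\ge cF_0$. Define on $\overline{B_R(y)}$
\[
H(x)=K\Big(U(x)+h_{y,R}(x)+e^{-3\gamma R/4}\big(2R^2-|x-y|^2\big)\Big).
\]
If $K=K(M,r,\Lambda)$ is large, then
\[
(-\Delta+V)H\ge C_2F\quad\text{and}\quad H\ge F\quad\text{in }B_R(y),\qquad H>\Psi\quad\text{on }\partial B_R(y).
\]
Lemma~\ref{lem:key} applies on the open set $\Omega=\{x\in B_R(y):\Psi(x)>H(x)\}$. There, $\Delta(\Psi-H)\ge V(\Psi-H)\ge0$, while $\Psi-H=0$ on $\partial\Omega$. So $\Omega$ is empty, and $\Psi(y)+F(y)\le2H(y)$.

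It remains to estimate $H(y)$. By \eqref{conv}, $U(y)\le C\int_{B_{2R}(y)}G(x,y)\id\tau(x)$. Since $V\le\varepsilon$,
\[
P(y,R)\ge\frac{\sqrt\varepsilon R}{\sinh(\sqrt\varepsilon R)}\ge e^{-\gamma R/2}.
\]
Hence $R^2e^{-3\gamma R/4}\le CP(y,R)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Let $m$ be recurrent. As $R\to\infty$, $h_{y,R}$ decreases to a solution of $\Delta h=Vh$ on $\R$ with $0\le h\le1$. For $x\in S$, the ball $B_{r+1}(x)$ contains a unit ball lying in $S$. Green's formula on $B_{r+2}(x)$ and Harnack's inequality give $h(x)\le\sup h-ch(x)$, with $c=c(r,\varepsilon)>0$. Since $h$ is subharmonic, $\sup h=\sup_Sh\le(1+c)^{-1}\sup h$. Thus $h=0$.

Conversely, let $f$ be bounded, continuous and subharmonic, and put $\tilde f=(f-\sup_Sf)_+$. Then $(-\Delta+V)\tilde f\le0$, so $\tilde f(y)\le P(y,R)\sup\tilde f$. If $P(y,R)\to0$ for every $y$, then $\tilde f=0$.
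\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\tau=|\mu|$. Since $\Gamma\in L^2$, we have $\|\sigma\|_{L^2(B_1(y))}\le C|\mu|(B_2(y))\le CF(y)$. Apply (F1) to both equations in \eqref{diff}. With Lemma~\ref{lem:w} and \eqref{source}, this gives
\[
|w(y)|+|v(y)|\le C\big(\Psi(y)+F(y)\big).
\]
By \eqref{Gtriv}, $|\sigma(y)|\le C\int_{B_1(y)}G(x,y)\id|\mu|(x)$. Now Lemma~\ref{lem:comp} yields \eqref{mainloc}, and Lemma~\ref{lem:rec} yields \eqref{main}.
\end{proof}

\subsection{Proofs of the Applications}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
\emph{Existence.} Fix $\theta\in(0,34]$, and put $m_n=\eta_{1/n}*(m\chi_{B_n(0)})\in\M(M)$. The functional $E(f,m_n)+\theta\int f^2$ is coercive and weakly lower semicontinuous on $H^1(\R)$. So it has a minimiser $u_n\ge0$. With $g$ from (H2*), its values at $tg$ and at $0$ differ by
\[
t^2\Big(\int|\nabla g|^2-\int(m_n*\cb)\,g^2+\theta\Big)+o(t^2).
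\]
The bracket is negative for large $n$, and then $u_n\not\equiv0$. With $\phi_n=(m_n-u_n^2)*\cb-\theta$, the Euler--Lagrange equation shows that $(u_n,\phi_n)$ is a cluster state. It is a $34$-state by Proposition~\ref{prop:cluster}.

By Proposition~\ref{prop:reg}, along a subsequence $u_n\to u^\theta$ locally uniformly and $\phi_n\to\phi^\theta$ weakly in $L^2_\loc$. The limit solves \eqref{TFW} for $m$, and it inherits the inequalities $\phi^\theta\ge-34$ and $L\ge0$. These are all that was used to derive \eqref{bind}, so $u^\theta\not\equiv0$. Thus $(u^\theta,\phi^\theta)$ is a $34$-state.

\emph{The recurrent case.} This state is a ground state. Estimate \eqref{main} with $m_1=m_2=m$ shows that every $\Lambda$-state, for any $\Lambda$, coincides with it.

\emph{The non-recurrent case.} There is a bounded continuous subharmonic $f$ with $\sup f>\sup_Sf$. Normalising $(f-\sup_Sf)_+$, we obtain a continuous subharmonic $h\ge0$ with $h=0$ on $S$ and $\sup h=1$. Outside $\spt m_n$,
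\[
\phi_n\Delta\phi_n+4\pi u_n\Delta u_n=\tfrac{20\pi}3u_n^{10/3}\ge0 .
\]
So $(\phi_n^2+4\pi u_n^2)^{1/2}$ is subharmonic there, as was observed in \cite{BL}. Let $f_n$ be either of the functions
\[
\phi_n+\theta,\qquad(\phi_n^2+4\pi u_n^2)^{1/2}-\theta .
\]
On $\{d\ge r\}$ the distance to $\spt m_n$ is at least $1$. There $f_n$ is subharmonic, is bounded by a universal constant $K$ in view of \eqref{vac}, and tends to $0$ at infinity. The maximum principle gives $f_n+Kh-K\le0$. Combining the two choices of $f_n$ and letting $n\to\infty$, we obtain
\[
|\phi^\theta+\theta|\le K(1-h)\qquad\text{on }\R\setminus S .
\]
Hence $\phi^\theta\to-\theta$ along any sequence on which $h\to1$. Different values of $\theta\in(0,34]$ therefore give different states.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
Let $R=|x-y|/3$. Apply the maximum principle to $G$ in its first variable on $B_R(x)$, and then in its second variable on $B_R(y)$. With \eqref{Gtriv}, this gives
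\[
G(x,y)\le\frac{P(x,R)\,P(y,R)}{4\pi R}.
\]
In view of this and Lemma~\ref{lem:rec}, it suffices to prove the bounds on $P$.

(1) and (2). Split $z=(z_\parallel,z_\perp)$. In case (1) let $z_\perp=z_3$, $\omega(t)=1+t$ and $\kappa=2$. In case (2) let $z_\perp=z'$, $\omega(t)=\log(2+t)$ and $\kappa=\frac12$. We may assume $R\ge2$ and $|y_\perp|\le R/2$, since otherwise $P\le1$ suffices.

Put $V_0=\varepsilon\chi_{\{|z_\perp|\le1\}}\le V$. Take a smooth function of $z_\perp$ that equals $|z_\perp|$, respectively $\log|z_\perp|$, for $|z_\perp|\ge1$. Adding a large constant gives a function $\vartheta$ that is comparable to $\omega(|z_\perp|)$ and satisfies $(-\Delta+V_0)\vartheta\ge V_0$. Let
\[
b(z)=\frac{|z_\parallel-y_\parallel|^2-\kappa|z_\perp|^2}{R^2}+K\,\frac{\vartheta(z)}{\omega(R)} .
\]
The first term is harmonic, so $(-\Delta+V_0)b\ge V_0\,(K/\omega(R)-2/R^2)\ge0$ for large $K$. Moreover, $t^2/R^2\le4\omega(t)/\omega(R)$ for $t\le2R$. So for large $K$, independent of $y$ and $R$,
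\[
b(z)\ge\frac{|z_\parallel-y_\parallel|^2+|z_\perp|^2}{R^2}\qquad\text{on }\overline{B_R(y)}.
\]
Thus $b$ is a non-negative supersolution for $-\Delta+V$ in the ball, and $b\ge\frac14$ on its boundary. Hence $P(y,R)\le4b(y)\le C\omega(|y_\perp|)/\omega(R)$.

(3) Modify $b$ inside $B_1(0)$ so that it is smooth and positive on $\R$. Then $\Delta b\le0$ outside $S$, and $|\Delta b|\le C(1+|z|)^{-2}b$ everywhere. So $(-\Delta+V)(b+K)\ge0$ for a large constant $K$. If $R\ge2(1+|y|)$, then $b\ge cR^\beta$ on $\partial B_R(y)$, and hence $P(y,R)\le C(b(y)+K)R^{-\beta}$. For smaller $R$ the bound is trivial.

(4) Here $M$ and $r$ can be chosen deterministic. Let $X$ be Brownian motion with generator $\Delta$, started at $y$ and independent of the nuclei. Let $T_k$ be its exit time from $B_{3k}(y)$, with $T_0=0$, and let $N=\lfloor R/3\rfloor$. The Feynman--Kac formula gives
\[
P(y,R)\le\mathbb E_X\exp\Big(-\int_0^{T_N}V(X_t)\id t\Big).
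\]
For $0\le k<N$, let $j_k$ be a lattice site nearest to $X_{T_k}$. These sites are distinct. Let $A_k$ be the event that $|X_t-X_{T_k}|<1$ for all $t\in[T_k,T_k+1]$. It is determined by the path up to time $T_{k+1}$. Its conditional probability, given the path up to time $T_k$, is a positive constant.

If $A_k$ occurs and $j_k$ is occupied, the path spends unit time in $S$ between $T_k$ and $T_{k+1}$, because $r\ge2$. Let $p_0$ be the occupation probability. Averaging first over the nuclei and then over $X$, we obtain
\[
\mathbb E\,P(y,R)\le\mathbb E_X\prod_{k<N}\big(1-p_0(1-e^{-\varepsilon})\chi_{A_k}\big)=(1-c)^N
\]
with $c>0$. Since $P(0,R)$ is monotone in $R$, it tends to $0$ almost surely. By Harnack's inequality and the maximum principle, the same then holds at every $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $0<\alpha\le1$ consider the uniform film $m^\alpha=\alpha\chi_{\{-2<x_3<-1\}}$. By Remark~\ref{rem:class}(ii), all densities between $m^\alpha$ and $m^1$ lie in one class $\M(M,r)$, with $r$ depending on $\alpha$. They have the same set $S$, and Proposition~\ref{prop:geom}(1) applies to them.

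\emph{Step 1: two films with different work functions.} By uniqueness, the ground state $(u,\phi)$ of $m^\alpha$ depends only on $x_3$. Outside the film, $\phi$ and $(\phi^2+4\pi u^2)^{1/2}$ are bounded and convex, so they decrease away from it. Hence $\phi'\to0$ at $\pm\infty$, and $\phi$ has a limit $-W_\alpha$ at $+\infty$. By Proposition~\ref{prop:gap}, $W_\alpha>0$ and $u$ decays exponentially.

Integrating the equation for $\phi$ gives $\int_{\mathbb R}u^2=\alpha$ and $|\phi'|\le4\pi\alpha$. So \eqref{jensen} implies
\[
\max\phi\le4\pi\alpha R+c_0R^{-2}+C(\alpha/R)^{2/3}\qquad\text{for all }R>0,
\]
with $C$ universal. At a maximum point of $u$, the first equation of \eqref{TFW} gives $0<\frac53(\max u)^{4/3}\le\max\phi$. Thus $\max\phi$ and $\max u$ tend to $0$ with $\alpha$. The maximum of $\phi$ is attained in the film, so $|\phi(-1)|\le\max\phi+4\pi\alpha$. Therefore
\[
W_\alpha\le\big(\phi(-1)^2+4\pi u(-1)^2\big)^{1/2}\to0\qquad\text{as }\alpha\to0 .
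\]
We fix $\alpha$ with $W_\alpha<W_1$.

\emph{Step 2: a defect with a dipole moment.} Let $m_1=m^\alpha$. For $\rho\ge2$, let $m_2$ equal $m^1$ where $|x'|<\rho$, and $m^\alpha$ elsewhere. To the ground state of any of these densities we associate
\[
T(x')=\phi(x',0)-4\pi\int_0^\infty t\,u(x',t)^2\id t .
\]
For a uniform film, $4\pi u^2=\phi''$ on $t>0$. Integration by parts gives $T=-W_\alpha$ for $m^\alpha$ and $T=-W_1$ for $m^1$.

Let $T_2$ belong to $m_2$. We compare $m_2$ with each of the two films, using \eqref{main}, Proposition~\ref{prop:geom}(1) and the exponential decay in \eqref{work}. With $C$ independent of $\rho$, this yields
\[
|T_2(x')+W_\alpha|\le C\int_{|z'|<\rho}\frac{\mathrm dz'}{(1+|x'-z'|)^3},\qquad
|T_2(x')+W_1|\le C\int_{|z'|>\rho}\frac{\mathrm dz'}{(1+|x'-z'|)^3}.
\]
We use the first bound for $|x'|>\rho$ and the second for $|x'|<\rho$. Since
\[
\int_{|x'|<\rho}\int_{|z'|>\rho}\frac{\mathrm dz'\id x'}{(1+|x'-z'|)^3}\le C\int_{|x'|<\rho}\frac{\mathrm dx'}{1+\rho-|x'|}\le C\rho\log\rho,
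\]
we find
\[
\mathfrak p:=\int_{\mathbb R^2}(-W_\alpha-T_2)=\pi\rho^2(W_1-W_\alpha)+O(\rho\log\rho).
\]
We fix $\rho$ so large that $\mathfrak p>0$.

\emph{Step 3: the far field.} Put $\psi=\phi_1-\phi_2$ and $f=u_1^2-u_2^2$. On $\{x_3\ge0\}$ we have $\Delta\psi=4\pi f$, and the estimates just used give
\begin{equation}\label{far}
|\psi(x)|\le C\,\frac{1+x_3}{(1+|x|)^3},\qquad|f(x)|\le C\,\frac{e^{-cx_3}}{(1+|x|)^3}.
\end{equation}
This proves the upper bound of the theorem. As $\psi$ is bounded, it has the representation
\[
\psi(y)=\int_{\{x_3=0\}}\frac{y_3\,\psi(x)}{2\pi|y-x|^3}\id x'-\int_{\{x_3>0\}}N(x,y)f(x)\id x\qquad(y_3>0).
\]
Here, with $x^*=(x',-x_3)$,
\[
N(x,y)=\frac1{|y-x|}-\frac1{|y-x^*|}=\frac{4x_3y_3}{|y-x|\,|y-x^*|\,(|y-x|+|y-x^*|)} .
\]
The Poisson kernel has mass $1$, and $\int N(x,y)\id x'=4\pi\min\{x_3,y_3\}$. So by \eqref{far}, the region $|x|>|y|/2$ contributes $O(|y|^{-3})$ to both integrals.

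On the region $|x|\le|y|/2$, divide the two kernels by $y_3/(2\pi|y|^3)$. The quotients are bounded by $C$ and $Cx_3$, and they converge to $1$ and $4\pi x_3$ as $|y|\to\infty$. By definition, $\mathfrak p=\int\psi(x',0)\id x'-4\pi\int_{\{x_3>0\}}x_3f$. Dominated convergence therefore gives
\[
\psi(y)=\big(\mathfrak p+o(1)\big)\frac{y_3}{2\pi|y|^3}+O(|y|^{-3})\qquad\text{as }|y|\to\infty .
\]
The lower bound follows for $y_3\ge t_0$, if $t_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Let $\tau$ be $Z$ times the length measure on the segment from $p$ to $p+h$. It satisfies \eqref{tau} and has mass $Z|h|\le M$. We use Lemmas~\ref{lem:comp} and~\ref{lem:rec}, and Harnack's inequality for $G(\cdot,y)$ on $B_2(p)$. They give
\[
\Psi(y)+F(y)\le CZ|h|\,G(p,y).
\]
Since $|y-p|\ge3$, we have $\sigma=0$ and $\psi=v$ on $B_1(y)$. By (F1) and Lemma~\ref{lem:w}, $|w(y)|\le C(\Psi(y)+F(y))$. By \eqref{diff}, \eqref{source} and Lemma~\ref{lem:w}, the same bound holds for $\|v\|_{L^2(B_1(y))}+\|\Delta v\|_{L^6(B_1(y))}$. The interior $W^{2,6}$ estimate and the embedding $W^{2,6}\subset C^1$ complete the proof.
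\end{proof}

\end{document}
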